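# MONOTONE SPIN SYSTEMS AND UNIQUENESS ON TREES VERSUS GRAPHS

Claude

*Autonomous unpublished manuscript*

We show that on every $d$-regular quasi-transitive graph of superlinear growth, other than the tree itself, some monotone spin system has nonuniqueness although it has uniqueness on the $d$-regular tree. The tree can be replaced here by any other quasi-transitive graph. If we may choose the $d$-regular graph, then three linearly ordered spins suffice, for every $d\ge3$ and every girth. This answers Sly's question on monotone systems in the negative.

## 1. Definitions.

All graphs are simple and have bounded degree. We write $T_d$ for the $d$-regular tree and $B(v,r)$ for the induced ball of radius $r$, rooted at $v$. A graph is *quasi-transitive* if its automorphism group has finitely many vertex orbits. It has *linear growth* if $|B(v,r)|=O(r)$, and *superlinear growth* otherwise.

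DEFINITION 1. A *spin system* consists of a finite set $\mathcal C$, a function $g:\mathcal C\to\mathbb R$ and a symmetric function $h:\mathcal C^2\to\mathbb R$. For a graph $G=(V,E)$, a finite set $\Lambda\subset V$ and a boundary condition $\omega$, put
$$P_\Lambda^\omega(\sigma)=\frac1Z\exp\Big[\sum_{v\in\Lambda}g(\sigma_v)+\sum_{uv\in E:\ \{u,v\}\cap\Lambda\ne\emptyset}h(\sigma_u,\sigma_v)\Big],$$
where $\sigma=\omega$ outside $\Lambda$. The system has *uniqueness* on $G$ if, for each finite $A$,
$$\mathcal D(A,\Lambda):=\sup_{\omega,\omega'}d_{TV}\big(P^\omega_\Lambda(\sigma_A=\cdot),P^{\omega'}_\Lambda(\sigma_A=\cdot)\big)\to0\qquad\text{as }\Lambda\uparrow V.$$

Equivalently, there is exactly one infinite-volume Gibbs measure. Since $h$ is finite, all our systems have soft constraints.

DEFINITION 2. A spin system is *monotone* if $\mathcal C$ is a product of linearly ordered sets and $g,h$ are supermodular, meaning that $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$ for $f=g,h$. It is *linearly monotone* if, in addition, $\mathcal C$ is linearly ordered.

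Supermodularity is equivalent to the nonnegativity of all mixed second differences in pairs of distinct coordinates. For a monotone system, $P_\Lambda^\omega$ increases stochastically with $\omega$ by Holley's inequality [9]. Let $+$ and $-$ denote the largest and smallest boundary conditions. Monotone coupling shows that, for any strictly increasing $f:\mathcal C\to\mathbb Z$,
$$\mathcal D(A,\Lambda)\le2\sum_{v\in A}\big(E^+_\Lambda f(\sigma_v)-E^-_\Lambda f(\sigma_v)\big).\tag{1}$$

## 2. Background.

Weitz [17] proved that uniqueness for the hard-core model on $T_d$ implies uniqueness on all graphs of maximum degree $d$. The tree plays a similar extremal role for antiferromagnetic 2-spin systems [10, 15], although vertices of smaller degree require care [10]. It also determines the temperature above which the ferromagnetic Ising model mixes rapidly on all graphs of maximum degree $d$ [13].

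Sly [16] showed that this principle fails for general spin systems. For $d\ge91$ he constructed a system with $d$ spins that has uniqueness on $T_d$ but not on a particular graph assembled from cliques of size $d-1$. His system is a modified antiferromagnetic Potts model. He asked when tree uniqueness does pass to other graphs, and specifically whether it does for monotone systems.

Liu, Mani and Pernice [12] later ruled out a class of Weitz-style reductions for multi-spin systems. Their theorem concerns the method of reduction and does not separate uniqueness on trees from uniqueness on graphs. Brightwell, Häggström and Winkler [4] had earlier shown that uniqueness need not pass to subgraphs. We know of no previous counterexample that is monotone, or in which the graph is prescribed in advance.

## 3. Our construction.

As in [16], we find a local quantity that differs between two graphs and make a phase transition depend on it. In our setting the difference may be tiny, and we amplify it in two ways.

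The first uses many spins. The one-site marginals of weakly interacting systems determine the rooted graph. This is a local version of the theorem of Borgs, Chayes, Kahn and Lovász [3] that right convergence implies left convergence. If each vertex carries many copies of such systems, then their empirical frequencies reveal the shape of its neighborhood with high probability. We add one Ising spin per vertex and switch on a strong coupling only where the desired shape is seen. The Ising spins have a vanishing effect on each individual copy.

The second uses criticality. At distance $t$ beyond an Ising-type critical point, a field much larger than $t^{3/2}$ restores uniqueness on the tree. With a third spin, the critical point need not have a spin-flip symmetry, and cycles then act as a field. Sparse cycles produce a field of order $\varepsilon$ but change the linear stability by only $O(\varepsilon\log(1/\varepsilon))$. We take $t$ slightly larger than this and apply an external field that cancels the effect of the cycles. On the tree that field is not cancelled, and it forces uniqueness.

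## 4. Main results.

THEOREM 1. *Let $G$ and $H$ be infinite connected quasi-transitive graphs. The following are equivalent.*

(a) *Every spin system with uniqueness on $H$ has uniqueness on $G$.*

(b) *Every monotone spin system with uniqueness on $H$ has uniqueness on $G$.*

(c) *Either $G$ is isomorphic to $H$, or $G$ has linear growth.*

Taking $H=T_d$ identifies all the quasi-transitive graphs that can serve in Sly's theorem. For instance, for each $n\ge2$ some monotone system has uniqueness on $T_{2n}$ but not on $\mathbb Z^n$.

Theorem 1 follows from a statement that needs no symmetry. Fix $\Delta,R\ge1$ and any collection $\mathcal B$ of finite rooted graphs. Call a vertex $v$ *marked* if $B(v,R)$ is isomorphic to a member of $\mathcal B$.

THEOREM 2. *For every $\Delta,R,\mathcal B$ and $0<p<1$, there are a monotone spin system and a constant $C_*$ such that the following hold on every connected graph $G$ of maximum degree at most $\Delta$.*

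(i) *If no vertex is marked, then the system has uniqueness, and $\mathcal D(A,\Lambda)\le C_*|A|\,2^{-\operatorname{dist}(A,V\setminus\Lambda)}$.*

(ii) *If bond percolation with parameter $p$ on the subgraph induced by the marked vertices has an infinite cluster with positive probability, then the system does not have uniqueness.*

Monotone systems are often required to have linearly ordered spins, as in [13]. The next theorem answers Sly's question in this stricter sense too.

THEOREM 3. *For all $d\ge3$ and $\ell\ge3$, there is a linearly monotone system with three spins that has uniqueness on $T_d$ but not on some infinite connected planar $d$-regular graph of girth $\ell$.*

One might hope to combine these results and use three spins on every graph in Theorem 1. In fact no bounded number of spins suffices.

THEOREM 4. *For all $d\ge3$ and $q\ge2$, there is a connected $d$-regular quasi-transitive graph of exponential growth, different from $T_d$, on which uniqueness holds for every system that has at most $q$ spins and has uniqueness on $T_d$.*

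## 5. Proofs.

This section proves Theorem 2 through three lemmas and then deduces Theorem 1. Notation introduced in each of Sections 5–7 is local to that section.

A *probe* is a linearly monotone system on $\{0,\dots,k\}$, for some $k\ge1$, satisfying
$$g(0)=0,\qquad \varepsilon:=\sum_{a\ge1}e^{g(a)}\le\frac1{4\Delta},\qquad h(0,\cdot)=0,\qquad 0\le h\le\frac1{8\Delta}.$$
Whatever its neighbors are, a spin is nonzero with conditional probability at most $2\varepsilon$. By disagreement percolation [1], the influence of the boundary on a vertex is at most the probability that it is joined to the boundary in site percolation of density $2\varepsilon$. So a probe has a unique Gibbs measure. Let $m(G,v)$ be the probability that $\sigma_v=1$ under this measure. Then
$$|P_\Lambda^\omega(\sigma_v=1)-m(G,v)|\le(2\Delta\varepsilon)^r\le2^{-r}\qquad\text{whenever }B(v,r)\subset\Lambda.\tag{2}$$
For $\Lambda=B(v,r)$ and $\omega\equiv0$, the first term equals $m(B(v,r),v)$. Hence $m$ is continuous on the space $\mathcal G$ of connected rooted graphs of maximum degree at most $\Delta$, which is compact in the local topology.

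LEMMA 1. *If $(G,v),(G',v')\in\mathcal G$ are not isomorphic, then $m(G,v)\ne m(G',v')$ for some probe.*

PROOF. Some finite connected rooted graph $F$ has different numbers of root-preserving injective homomorphisms into the two graphs. Otherwise, for each $r$, each of the two balls of radius $r$ would embed in the other. The balls would then be isomorphic, and so would the rooted graphs, by König's lemma. Label the vertices of $F$ by $1,\dots,k$, with root $1$.

For $1\le a,b\le k$, regard $\lambda_a=e^{g(a)}$ and $W_{ab}=W_{ba}=e^{h(a,b)}-1$ as variables. Put $\lambda_0=1$ and $W_{0a}=W_{a0}=0$ for $0\le a\le k$. On the finite graph $B(v,k+1)$, the probability that $\sigma_v=1$ is $Z_1/Z$, where
$$Z=\sum_\sigma\prod_u\lambda_{\sigma_u}\prod_{uu'}(1+W_{\sigma_u\sigma_{u'}})$$
and $Z_1$ is the same sum restricted to $\sigma_v=1$. Expand $Z_1/Z=Z_1\sum_{j\ge0}(1-Z)^j$ as a power series in $\lambda$.

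Every monomial of $Z_1$ or $1-Z$ contains some $\lambda_a$, and if it contains $W_{ab}$ then it contains $\lambda_a\lambda_b$. Since $F$ is connected,
$$\lambda_1\cdots\lambda_k\prod_{ab\in E(F)}W_{ab}$$
is not a product of two or more such monomials. Its coefficient in $Z_1/Z$ therefore equals its coefficient in $Z_1$, which counts the root-preserving injective homomorphisms from $F$ to $G$.

Thus the terms of degree $k$ in $\lambda$ are different polynomials in $(\lambda,W)$ for $G$ and $G'$. They differ somewhere in every nonempty open set. Choose a point where they differ, with all $\lambda_a>0$ and with $h$ so close to the strictly supermodular function $ab/(16\Delta k^2)$ that it meets the requirements for a probe.

Now replace $\lambda$ by $t\lambda$ and let $t\downarrow0$. The two finite-ball marginals differ by at least a positive constant times $t^k$. By (2) they are within $O(t^{k+1})$ of $m(G,v)$ and $m(G',v')$, respectively. Any sufficiently small $t>0$ gives the required probe. □

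Let $\mathcal G_1$ and $\mathcal G_0$ be the compact subsets of $\mathcal G$ on which the root is marked and unmarked, respectively. By Lemma 1 and compactness of $\mathcal G_1\times\mathcal G_0$, there is a finite nonempty set $\mathcal P$ of probes such that $\mathbf m=(m_\kappa)_{\kappa\in\mathcal P}$ maps $\mathcal G_1$ and $\mathcal G_0$ to disjoint compact sets. Choose $\delta>0$ and a smooth $\chi:\mathbb R^{\mathcal P}\to[0,1]$ such that, for $j=0,1$, we have $\chi=j$ within sup-distance $\delta$ of $\mathbf m(\mathcal G_j)$. Choose also $0<\varepsilon_0\le1/(4\Delta)$ and $\beta>0$ with
$$(1-\varepsilon_0^{1/\Delta})^2\tanh\beta\ge p.\tag{3}$$

We now define the system. It depends on two further parameters: $L$, which is fixed in Lemma 2, and a large integer $N$, which is chosen last. Constants denoted by $C$ do not depend on $N$, $G$ or $\Lambda$.

Let $I=\mathcal P\times\{1,\dots,N\}$, and for $i=(\kappa,j)\in I$ write $(g_i,h_i)$ for the probe $\kappa$. The spin at $v$ is
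$$\sigma_v=\big(\tau_v,(\xi_v^i)_{i\in I},(\zeta_v^i)_{i\in I}\big),$$
where $\tau_v=\pm1$ and $\xi_v^i,\zeta_v^i$ are states of the corresponding probe. We call the $\xi_v^i$ and $\zeta_v^i$ *probe coordinates*. Order $\tau_v$ and $\xi_v^i$ as usual, and order $\zeta_v^i$ in reverse. Define $X_v\in[0,1]^{\mathcal P}$ and $D_v\in[-C,C]$ by
$$X_v(\kappa)=\frac1{2N}\sum_{j=1}^N\Big(1_{\{\xi_v^{\kappa,j}=1\}}+1_{\{\zeta_v^{\kappa,j}=1\}}\Big),\qquad D_v=\frac1N\sum_{i\in I}(\xi_v^i-\zeta_v^i).$$
The system is given by
$$g(\sigma_v)=\sum_i\big(g_i(\xi^i_v)+g_i(\zeta^i_v)\big),\qquad h(\sigma_u,\sigma_v)=\sum_i\big(h_i(\xi_u^i,\xi_v^i)+h_i(\zeta_u^i,\zeta_v^i)\big)+U_{uv},$$
where
$$U_{uv}=\beta\chi(X_u)\chi(X_v)\tau_u\tau_v+L(D_u+D_v)(\tau_u+\tau_v)+L(D_u+D_v)^2.\tag{4}$$
It is invariant under the order-reversing *flip* $(\tau,\xi,\zeta)\mapsto(-\tau,\zeta,\xi)$.

LEMMA 2. *There is an $L>0$ for which the system is monotone for every $N$.*

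PROOF. All terms other than $U_{uv}$ are supermodular. Raising one probe coordinate by one step in its order increases $D_u+D_v$ by exactly $1/N$, and moves $X_u$ or $X_v$ by at most $1/(2N)$. Let $C_1$ be a sufficiently large constant depending only on $\beta$ and $\chi$. The mixed second difference of $U_{uv}$ is then

- at least $(2L-C_1)/N^2$ in two distinct probe coordinates;
- at least $(2L-C_1)/N$ in a probe coordinate and one of $\tau_u,\tau_v$;
- equal to $4\beta\chi(X_u)\chi(X_v)\ge0$ in $\tau_u$ and $\tau_v$.

Take $L=C_1$. □

Call $v$ *bad* if $\|X_v-\mathbf m(G,v)\|_\infty>\delta$. To show that bad vertices are rare, we use a backward exploration of the heat-bath dynamics, of the kind used by Häggström and Steif [8].

LEMMA 3. *There is an $r$ such that the following holds for all sufficiently large $N$, uniformly in $G$, $\Lambda$ and $\omega$. Condition $P_\Lambda^\omega$ on arbitrary values of $(\tau_v)_{v\in\Lambda}$. Then the set of bad vertices in $\Lambda^\circ=\{v:B(v,r)\subset\Lambda\}$ is stochastically dominated by independent site percolation of density $\varepsilon_0$.*

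PROOF. Choose $r\ge1$ with $2^{1-r}\le\delta/4$. Call each of the $2|I|$ fields $\xi^i,\zeta^i$ a *layer*. Start from a sample of the conditioned measure and perform $r$ sweeps. A sweep visits the vertices of $\Lambda$ in a fixed order and resamples each of their probe coordinates in turn from its conditional law. The final configuration again has the conditioned law.

Changing one probe coordinate changes $\sum U_{uv}$ by at most $C/N$. Its conditional law is therefore pointwise at least $1-\eta$ times its conditional law in the probe alone, where $\eta=C/N$. The latter law gives mass at least $1-\gamma$ to $0$, where $\gamma=1/(2\Delta)$. So each update can be implemented, using its own independent random variables, as one of three types.

- With probability $(1-\eta)(1-\gamma)$ it is *blind* and sets the coordinate to $0$.
- With probability $(1-\eta)\gamma$ it is *ordinary* and uses a law depending only on the neighboring values in the same layer.
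- With probability $\eta$ it is *exceptional* and uses a law that may depend on the other layers.

Fix $v\in\Lambda^\circ$ and a layer. Give the last update at $v$ in this layer depth $0$. From each ordinary update of depth $j<r-1$, pass to the latest preceding updates in this layer at all the neighbors, and give them depth $j+1$. These updates exist, because each step moves distance one and goes back at most one sweep.

Say that the exploration *fails* if it meets an exceptional update, or an ordinary update of depth $r-1$. Each branch consists of distinct updates, so the probability of failure is at most
$$\eta\sum_{j\ge0}(\Delta\gamma)^j+\Delta^{r-1}\gamma^r\le2\eta+2^{-r}.$$
If the exploration does not fail, it determines the final value at $v$.

Let $Y^-$ be the indicator that the exploration does not fail and gives the value $1$. Let $Y^+$ be $Y^-$ plus the indicator of failure. The indicator that the final value is $1$ lies between $Y^-$ and $Y^+$. Both depend only on the update variables of this layer in $B(v,r)$.

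The same two bounds apply to the stationary dynamics of the probe alone, in which exceptional updates use the probe's own conditional law. By (2), for a layer of type $\kappa$ and large $N$,
$$|EY^\pm-m_\kappa(G,v)|\le2\eta+2^{1-r}\le\delta/2.$$

Let $\mathcal E_v$ be the event that, for some $\kappa$, the average of $Y^-$ or of $Y^+$ over the $2N$ layers of type $\kappa$ differs from its mean by more than $\delta/2$. If $v$ is bad, then $\mathcal E_v$ occurs. Different layers use independent update variables, so Chebyshev's inequality gives $P(\mathcal E_v)\le C/N$. Moreover, $\mathcal E_v$ is independent of the family $\{\mathcal E_u:\operatorname{dist}(u,v)>2r\}$.

By the theorem of Liggett, Schonmann and Stacey [11], a family with this range of dependence is dominated by independent percolation of density $\varepsilon_0$ once its marginals are below a positive constant depending only on $\Delta$, $r$ and $\varepsilon_0$. This holds for large $N$. □

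PROOF OF THEOREM 2. We first represent the system as an Ising model with random couplings, following the cluster-swapping idea of Sheffield [14]. Under $P_\Lambda^+$, condition on the $\sigma$-field $\mathcal F$ generated by the unordered pairs $\{\xi_v^i,\zeta_v^i\}$. Write $\xi_v^i-\zeta_v^i=a_v^is_v^i$ with $a_v^i\ge0$ and $s_v^i=\pm1$, using an independent fair sign when $a_v^i=0$. Both $a_v^i$ and $X_v$ are $\mathcal F$-measurable.

If the $i$th pairs at neighbors $u,v$ are $x\le x'$ and $y\le y'$, then
$$h_i(\xi_u^i,\xi_v^i)+h_i(\zeta_u^i,\zeta_v^i)=\text{const}+\tfrac12\big[h_i(x',y')+h_i(x,y)-h_i(x,y')-h_i(x',y)\big]s_u^is_v^i.$$
The coefficient of $s_u^is_v^i$ lies in $[0,1/(8\Delta)]$. Now substitute $D_v=N^{-1}\sum_ia_v^is_v^i$ in (4). Given $\mathcal F$, the signs $(\tau,s)$ form a ferromagnetic Ising model with zero field and plus boundary condition. Only sites lying over equal or adjacent vertices of $G$ interact, and their coupling $J$ is

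- $\beta\chi(X_u)\chi(X_v)$ between $\tau_u$ and $\tau_v$;
- at most $C/N$ between a $\tau$-site and an $s$-site;
- at most $C/N^2$ between two $s$-sites, with an additional $1/(8\Delta)$ allowed for $s_u^i,s_v^i$ when $uv\in E$.

For such a model with plus boundary set $\partial$, the random-cluster representation and its comparison with independent percolation [7, Chapters 1 and 3] give
$$\mathbb P_{\tanh J}(x\leftrightarrow\partial)\le E[\text{sign at }x\mid\mathcal F]\le\mathbb P_{1-e^{-2J}}(x\leftrightarrow\partial).\tag{5}$$
The subscripts are the probabilities with which bonds are independently open.

(i) Suppose $B(v,n+r)\subset\Lambda$, and let $x$ be a site over $v$. If $x\leftrightarrow\partial$, there is an open self-avoiding path of length $n$ from $x$. Every such path lies over $\Lambda^\circ$. No vertex is marked, so a bond between two $\tau$-sites of the path has $J=0$ unless both vertices are bad. By Lemma 3, if a given path has $j$ such bonds, the probability that all of them have $J>0$ is at most $\varepsilon_0^j$.

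Let $\bar p(y,z)=\varepsilon_0$ for bonds between $\tau$-sites. For other bonds, let $\bar p(y,z)$ be twice the bound on $J$ listed above. By (5) and a union bound, the expected sign at $x$ is at most $(\bar p^{\,n}\mathbf 1)(x)$, where $\bar p^{\,n}$ is the matrix power.

Put $w=1$ on $\tau$-sites and $w=N^{-1/2}$ on $s$-sites. There are at most $CN$ sites over each vertex, so
$$\frac{(\bar pw)(y)}{w(y)}\le\begin{cases}\Delta\varepsilon_0+CN^{-1/2},&y\text{ a }\tau\text{-site},\\ \frac14+CN^{-1}+CN^{-1/2},&y\text{ an }s\text{-site}.\end{cases}$$
Fix $N$ so large that Lemma 3 holds and both bounds are at most $1/2$. The expected sign at $x$ is then at most $\sqrt N\,2^{-n}$.

The function $f(\sigma_v)=\tau_v+ND_v=\tau_v+\sum_ia_v^is_v^i$ is integer valued, strictly increasing and odd under the flip. The conditional expectations in (5) are nonnegative and $a_v^i\le C$. Therefore
$$E_\Lambda^+f(\sigma_v)-E_\Lambda^-f(\sigma_v)=2E^+_\Lambda f(\sigma_v)\le CN^{3/2}2^{-n},$$
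and (i) follows from (1).

(ii) Let $o$ lie in an infinite cluster of the given percolation with probability $c>0$. For a finite set $A\ni o$, choose $\Lambda$ so that $\Lambda^\circ$ contains $A$ and all its neighbors. Let $\tilde P$ be $P_\Lambda^+$ conditioned on $\tau_v=1$ for all $v\in\Lambda\setminus A$. In the Ising representation, this conditioning adds those $\tau$-sites to $\partial$.

The $\tau$-sites of adjacent marked vertices have coupling $\beta$ when neither vertex is bad. Consider the percolation on the marked subgraph in which vertices are independently deleted with probability $\varepsilon_0$ and edges are independently retained with probability $\tanh\beta$. By (5) and Lemma 3, $\tilde E\tau_o$ is at least the probability that this percolation joins $o$ to $V\setminus A$.

To realize the vertex deletions, give each vertex $\Delta$ independent coins, each failing with probability $\varepsilon_0^{1/\Delta}$, and delete the vertex if all of them fail. Assign distinct coins to its incident edges. The retained edges whose two assigned coins succeed have undeleted endpoints. They form an independent bond percolation, whose parameter is at least $p$ by (3). Hence $\tilde E\tau_o\ge c$.

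Under $\tilde P$, the law of $\sigma_A$ is a mixture of the laws $P_A^\omega$. So $E_A^\omega\tau_o\ge c$ for some $\omega$, and the flipped boundary condition gives expectation at most $-c$. Since $A$ is arbitrary, uniqueness fails. □

PROOF OF THEOREM 1. Clearly (a) implies (b).

Suppose (c) fails. No rooting of $G$ is isomorphic to a rooting of $H$, and each graph has finitely many rootings up to isomorphism. Hence, for some $R$, the two graphs have no ball of radius $R$ in common. Let $\mathcal B$ consist of the balls of radius $R$ in $G$, so that every vertex of $G$ is marked and no vertex of $H$ is. Duminil-Copin, Goswami, Raoufi, Severo and Yadin [5, Theorem 1.3] proved that bond percolation on a quasi-transitive graph of superlinear growth has $p_c<1$. Theorem 2 with $p_c(G)<p<1$ shows that (b) fails.

It remains to prove (a) when $G$ has linear growth. In that case infinitely many balls $\Lambda=B(o,n)$ have a bounded number of boundary edges. For these balls, the laws of $\sigma_\Lambda$ under any two boundary conditions agree up to a constant factor independent of $n$. Any two infinite-volume Gibbs measures are therefore mutually absolutely continuous. Distinct extremal Gibbs measures are mutually singular [6, Chapter 7], so the Gibbs measure is unique. □

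## 6. Proof of Theorem 3.

Let $b=d-1$ and $\theta=1/b$. For small $a>0$, let $\mathcal C\subset\mathbb R$ be the set of eigenvalues of
$$\mathsf J=\begin{pmatrix}0&1&0\\1&0&a\\0&a&1/2\end{pmatrix}.$$
They tend to $-1,\frac12,1$ as $a\to0$, so we may assume that $|s|\le1.1$ for $s\in\mathcal C$. Put $\varphi(s)=s$ and $\psi(s)=(s^2-1)/a$. The unit eigenvectors have the form $\sqrt{\pi(s)}\,(1,\varphi(s),\psi(s))$, where $\pi$ is a positive probability vector on $\mathcal C$.

In this section $E$ denotes expectation under $\pi$. By the spectral theorem, $1,\varphi,\psi$ is an orthonormal basis of $L^2(\pi)$ in which multiplication by $\varphi$ has matrix $\mathsf J$. In particular,
$$E\varphi^3=0,\qquad E\varphi\psi^2=\tfrac12.\tag{6}$$

Let $\mu_j=E\varphi^j=(\mathsf J^j)_{11}$, and consider the polynomial
$$S(x)=\theta E[\varphi(1+x\varphi)^b]-xE[(1+x\varphi)^b]=\sum_{j=1}^{b+1}\Big[\theta\binom bj\mu_{j+1}-\binom b{j-1}\mu_{j-1}\Big]x^j.$$
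Since $\mu_1=\mu_3=0$ and $\mu_2=1$, it is divisible by $x^3$. As $a\to0$, the even moments tend to $1$ and the odd moments to $0$. In the limit, the even coefficients of $S$ vanish, the odd coefficients are nonpositive, and the cubic coefficient is negative. We can therefore fix $a>0$ so that
$$\text{the polynomial }S(x)/x^3\text{ is negative on }\mathcal X=[-0.6,0.6].\tag{7}$$

For small parameters $\rho$, $t$ and $\alpha=(\alpha_1,\alpha_2)$, define the spin system by
$$e^{h(s,s')}=K(s,s')=1+\theta(1+t)ss'+\rho\psi(s)\psi(s'),\qquad e^g=\pi w,\quad w=1+\alpha_1\varphi+\alpha_2\psi.$$
When $\rho=t=0$, the kernel $K$ is positive and
$$K(s,u)K(s',u')-K(s,u')K(s',u)=\theta(s-s')(u-u').$$
So the system is well defined and linearly monotone for all sufficiently small parameters.

We also regard $K$ as the operator $Kf(s)=E[K(s,\cdot)f]$. In our basis it is $\operatorname{diag}(1,\theta(1+t),\rho)$. A *message* is a function $m\ge0$ on $\mathcal C$ with $Em=1$. We identify $m=1+x\varphi+y\psi$ with $(x,y)$, so that the messages form a closed triangle. Writing $[f]=f/Ef$, the tree recursion is $F(m)=[K(wm^b)]$, with coordinates
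$$F_1=\theta(1+t)\frac{E[\varphi wm^b]}{E[wm^b]},\qquad F_2=\rho\,\frac{E[\psi wm^b]}{E[wm^b]}.$$

LEMMA 4. *Fix a sufficiently small $\rho\in(0,\theta)$. Suppose that, as $k\to\infty$,*
$$\varepsilon=\theta^k,\qquad t=k^2\varepsilon,\qquad\alpha=(-c\varepsilon,0)+o(\varepsilon)\tag{8}$$
*for a constant $c\ne0$. Then the system has uniqueness on $T_d$ for all large $k$.*

PROOF. Choose $y_0>0$ so that $m>0$ on $\mathcal X\times[-y_0,y_0]$. For small parameters, all values of $F$ lie in the interior of this rectangle, and $y\mapsto F_2(x,y)$ is a contraction of $[-y_0,y_0]$. Its fixed point $Y(x)$ is smooth in $x$ and in the parameters. The fixed points of $F$ correspond to the zeros in $\mathcal X$ of
$$R(x)=F_1(x,Y(x))-x.$$

First take $t=0$ and $\alpha=0$. Then $F(0,0)=(0,0)$ and $DF(0,0)=\operatorname{diag}(1,b\rho)$. Hence $Y(x)=O(x^2)$ and $F_1(x,Y(x))-F_1(x,0)=O(|x|^3)$. Also
$$F_1(x,0)-x=S(x)/E[(1+x\varphi)^b].$$
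So $R(x)=x^3Q(x)$, where $Q$ is smooth in $(x,\rho)$ by Taylor's formula. At $\rho=0$ we have $Y=0$, and (7) gives $Q<0$ on $\mathcal X$. Fix $\rho>0$ so small that this remains true.

Now let $t$ and $\alpha$ vary. If $\alpha=0$, then $R(0)=0$ for every $t$. At $x=t=0$ and $\alpha=0$, the gradient of $R$ in $\alpha$ is $(\theta,0)$, because $\partial_yF_1$ vanishes there. Under (8) we therefore have, uniformly on $\mathcal X$,
$$R(x)=x^3Q(x)-\theta c\varepsilon+o(\varepsilon)+O(t|x|),\qquad R'(x)=3Q(0)x^2+O(|x|^3+t).$$

Note that $t=o(\varepsilon^{2/3})$. At a zero of $R$, the first formula gives $|x|^3=O(\varepsilon+t|x|)$, and hence $|x|=O(\varepsilon^{1/3})$. Then $t|x|=o(\varepsilon)$, and the same formula shows that $|x|$ has exact order $\varepsilon^{1/3}$. The second formula now gives $R'(x)<0$. A function whose derivative is negative at each of its zeros has at most one zero in an interval. So $F$ has at most one fixed point.

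Let $m_0=[K(\cdot,\max\mathcal C)]$ and $m_{n+1}=F(m_n)$. On the $b$-ary tree with plus boundary at depth $n+1$, the law of the root is proportional to $\pi wm_n^b$. By monotonicity these laws decrease stochastically in $n$, and so they converge. Hence $m_n$ converges to a fixed point of $F$. The messages for the minus boundary likewise converge, necessarily to the same point. The law at the center of a ball in $T_d$ is proportional to $\pi wm_n^d$, so its plus and minus limits agree. Uniqueness follows from (1). □

We next define the graph. A *cell* consists of a cycle $c_0,\dots,c_{\ell-1}$ and a path $c_0,v_1,\dots,v_k$. Attach one *output* half-edge to $v_k$, and add *input* half-edges until every vertex has degree $d$. Thus $c_0$ has $b-2$ inputs and every other vertex has $b-1$. The graph $G_k$ is built as follows.

- Join the outputs of two cells to form a central edge.
- Join each unused input to the output of a new cell, and repeat forever.

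This graph is infinite, connected and $d$-regular. Its only cycles are the disjoint cycles of the cells, so it is planar and has girth $\ell$.

Suppose that every input of a cell carries the message $m$. Then the output message is
$$\Psi_k(m)=[M^k\Phi],\qquad\text{where }Mf=K(wm^{b-1}f),\quad\Phi=[K(wm^{b-2}\Gamma)]$$
and, with $s_\ell=s_0$,
$$\Gamma(s_0)=\sum_{s_1,\dots,s_{\ell-1}}\ \prod_{j=0}^{\ell-1}K(s_j,s_{j+1})\prod_{j=1}^{\ell-1}(\pi wm^{b-1})(s_j).$$

LEMMA 5. *With $\rho$ as in Lemma 4, there are parameters satisfying (8) for which $\Psi_k$ has at least two fixed points for all large $k$.*

PROOF. Regard everything as a function of $z=(x,y,t,\alpha)$ near $0$. At $z=0$ we have $\Gamma=1+\theta^\ell\varphi^2+\rho^\ell\psi^2$. By (6), the coefficient of $\varphi$ in $\Phi$ is then
$$\kappa=\frac{\theta\rho^\ell}{2(1+\theta^\ell+\rho^\ell)}>0.\tag{9}$$

At $z=0$ the operator $M$ is $\operatorname{diag}(1,\theta,\rho)$, which has distinct eigenvalues. So its eigenvalues $\lambda_0,\lambda_1,\lambda_2$ and spectral projections $\Pi_0,\Pi_1,\Pi_2$ are smooth near $z=0$. With $r_j=\lambda_j/\lambda_0$,
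$$\Psi_k=[\Pi_0\Phi+r_1^k\Pi_1\Phi+r_2^k\Pi_2\Phi].$$
Uniformly for $|z|\le k^{-2}$, we have $r_1^k=\varepsilon(1+o(1))$ and $r_2^k=o(\varepsilon)$, and the first derivatives of both are $O(k\varepsilon)$. At $z=0$ we have $\Pi_0\Phi=1$ and $\Pi_1\Phi=\kappa\varphi$. Let $\Psi_\infty=[\Pi_0\Phi]$ be the normalized leading eigenvector of $M$. In the same range of $z$, it follows that
$$\Psi_k=\Psi_\infty+(\kappa\varepsilon,0)+o(\varepsilon),\qquad D\Psi_k=D\Psi_\infty+O(k\varepsilon),\tag{10}$$
where $D$ is the Jacobian in $(x,y)$.

For a small function $u$ of mean zero, the normalized leading eigenvector $1+v$ of $f\mapsto K((1+u)f)$ satisfies $v=Ku+Kv$ to first order. Consequently
$$\Psi_\infty=A_t\big(\alpha+(b-1)(x,y)\big)+O(|\alpha|^2+x^2+y^2),\qquad A_t=\operatorname{diag}\Big(\frac{1+t}{b-1-t},\frac\rho{1-\rho}\Big).\tag{11}$$

Put $t=k^2\varepsilon$ and $x=y=0$. By (10) and (11), uniformly on the disc $|\alpha|\le b\kappa\varepsilon$,
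$$\alpha-A_t^{-1}\Psi_k=(-(b-1)\kappa\varepsilon,0)+o(\varepsilon).$$
For large $k$ the left side is thus a continuous map of the disc into itself. Brouwer's theorem gives an $\alpha$ for which $\Psi_k(0,0)=(0,0)$. This $\alpha$ satisfies (8) with $c=(b-1)\kappa$.

For these parameters, $D\Psi_k(0,0)=(b-1)A_t+O(k\varepsilon)$. Since $k\varepsilon=o(t)$ and $b\rho<1$,
$$\det\big(\mathrm{Id}-D\Psi_k(0,0)\big)=-\frac{b}{b-1}\cdot\frac{1-b\rho}{1-\rho}\,t+o(t)<0.$$
Because $K$ is positive, $\Psi_k$ maps the closed triangle of messages continuously into its interior. So $\mathrm{Id}-\Psi_k$ has Brouwer degree $1$ on the triangle. Its zero at $(0,0)$ has index $-1$, and there must be another zero. □

Take these parameters with $k$ large. Lemma 4 gives uniqueness on $T_d$.

Let $m$ be a fixed point of $\Psi_k$. Then $m=[Kf]$, where $f=wm^{b-1}M^{k-1}\Phi>0$. Consider the system on the first $n$ generations of cells of $G_k$, with an extra factor $m$ at each unfilled input. Since $m$ is a positive combination of the functions $K(\cdot,s)$, and these inputs lead to distinct vertices, this distribution is a mixture of the distributions $P_\Lambda^\omega$.

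For every $n$, its marginal on the central edge is proportional to
$$\pi(s)f(s)\,K(s,s')\,\pi(s')f(s').$$
This marginal determines $f$ up to a scalar, and hence determines $m$. The two fixed points therefore give two different marginals, neither depending on $n$. So uniqueness fails on $G_k$. □

## 7. Proof of Theorem 4.

Consider a system with at most $q$ spins that has uniqueness on $T_d$. On a $d$-regular graph we may absorb $g$ into the edges, so that the weight of a configuration is $\exp[-\sum_{uv}c(\sigma_u,\sigma_v)]$. Normalize the *cost* $c$ to have minimum $0$, attained at $(o,o')$, and put $A(x,y)=e^{-c(x,y)}$. For $u\ge0$, let $\Gamma_u$ be the graph, with loops allowed, formed by the pairs of cost at most $u$ and their endpoints.

LEMMA 6. *There is a constant $C_0=C_0(q)\ge1$ such that, for every $u\ge0$, the graph $\Gamma_{u'}$ is connected and nonbipartite for some $u'\in[u,C_0(u+1)]$.*

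PROOF. Let $u_0=u$ and $u_{j+1}=2u_j+\log(16q^3)$. The cost takes at most $q^2$ values, so for some $j\le q^2$ none of them lies in $(u_j,u_{j+1}]$. Put $u'=u_j\le C_0(u+1)$ and $\delta=e^{-u_{j+1}}=e^{-2u'}/(16q^3)$.

Let $S$ be a set of vertices of $\Gamma_{u'}$, with neighborhood $N(S)$, and let $\nu$ be a probability vector with $\nu(S)\ge1-\delta$. Then $A\nu\le2\delta$ outside $N(S)$, while $\max A\nu\ge e^{-u'}/(2q)$. For any $i\ge2$, the probability vector proportional to the pointwise power $(A\nu)^i$ therefore gives the complement of $N(S)$ mass at most
$$q(4q\delta e^{u'})^2=\delta.$$

Now let $x$ be a vertex of $\Gamma_{u'}$. By the tree recursion, under the constant boundary condition $x$ at depth $n$ in $T_d$, the root lies in the iterated neighborhood $N^n(x)$ with probability at least $1-\delta$. If $\Gamma_{u'}$ were disconnected or bipartite, there would be $x,x'$ with $N^n(x)\cap N^n(x')=\emptyset$ for all $n$. This contradicts uniqueness. □

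A *bead* is $K_{d,d}$ with one edge removed. A *chain* of $n$ beads has distinguished vertices $p_0,\dots,p_{2n+1}$. The ends of the missing edge of bead $j$ are $p_{2j-1}$ and $p_{2j}$. The beads and the two terminals $p_0,p_{2n+1}$ are linked by the edges $e_j=p_{2j}p_{2j+1}$, $0\le j\le n$. Let $T(x,y)$ be the partition function of the chain with terminal spins $x,y$.

LEMMA 7. *There are $n$ and $C_1$, depending only on $d$ and $q$, such that $T(x,y)T(x',y')\le C_1T(x,y')T(x',y)$ for all $x,y,x',y'$.*

PROOF. Fix an integer $m\ge4qd^2C_0$ and let $n=2(q^2+1)m+2$. Take a configuration of least total cost with terminal spins $x,y$, and let $c_j$ be its cost on $e_j$.

Starting from $e_0$, move to a strictly cheaper edge among the next $m$ edges $e_j$ for as long as this is possible. There are fewer than $q^2$ moves. We thus find $i\le q^2m$ with $c_{i+1},\dots,c_{i+m}\ge c_i$. Starting from the other end, we find $i'\ge n-q^2m$ with $c_{i'-m},\dots,c_{i'-1}\ge c_{i'}$. Put $u=\max(c_i,c_{i'})$. The part of the chain from $p_{2i+1}$ to $p_{2i'}$ costs at least $mu$.

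Take $u'$ from Lemma 6. The spins at $p_{2i+1}$ and $p_{2i'}$ are vertices of $\Gamma_{u'}$, as are $o$ and $o'$. The bipartite double cover of $\Gamma_{u'}$ is connected and has at most $2q$ vertices, so any two vertices of $\Gamma_{u'}$ are joined by a walk of length exactly $2q$.

Replace the sequence of spins on $p_{2i+1},\dots,p_{2i'}$ by a walk in $\Gamma_{u'}$ with the same endpoints that alternates between $o$ and $o'$ outside its first and last $2q$ steps. Since $2i+1+2q\le n\le2i'-2q$, we can arrange that $p_n$ receives $o$. In each bead of this part, give every vertex the spin of the distinguished vertex on its own side. The new cost of this part is at most $4qd^2u'\le m(u+1)$.

So requiring spin $o$ at $p_n$ raises the least cost by at most $m$. Since $p_n$ separates the terminals, the least cost under this requirement has the form $a(x)+a'(y)$. The chain has $2dn$ internal vertices, and hence
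$$e^{-a(x)-a'(y)}\le T(x,y)\le q^{2dn}e^{m}\,e^{-a(x)-a'(y)}.$$
The lemma follows with $C_1=q^{4dn}e^{2m}$. □

The Hilbert distance between positive vectors $f,f'$ is $\max\log(f/f')-\min\log(f/f')$. It is subadditive under pointwise products and is not increased by positive matrices. By Birkhoff's theorem [2], a positive matrix satisfying the inequality of Lemma 7 contracts it by the factor $\gamma=\tanh(\frac14\log C_1)<1$.

Choose $j$ with $(d-1)\gamma^j<1$. A chain of $j(n+1)-1$ beads has partition function matrix $(TB)^{j-1}T$, where $B$ is the matrix of one bead. It therefore contracts by $\gamma^j$.

Let $G$ be obtained from $T_d$ by replacing every edge with such a chain. This graph depends only on $d$ and $q$. It is $d$-regular and quasi-transitive, has exponential growth, and contains cycles.

Put two boundary conditions on a sphere of the original tree. After passing through one chain, the corresponding messages are at bounded Hilbert distance. Each further level multiplies the largest such distance by at most $(d-1)\gamma^j<1$. So the messages entering any fixed finite part of $G$ become independent of the boundary condition as the sphere recedes. This proves uniqueness on $G$. □

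## 8. Remarks.

Theorem 3 holds for any number $q\ge3$ of spins, since a state can be split into identical copies. Its proof uses the third spin through (6) and (9), where $E\varphi^3=0$ but $E\varphi\psi^2\ne0$. We do not address the questions in [16] about 2-spin systems, colorings or strong spatial mixing.

The spins in Theorems 1 and 2 are only partially ordered. We do not know which quasi-transitive graphs admit a linearly monotone counterexample, or how many spins are needed on $\mathbb Z^2$. The linear growth case of Theorem 1 and the proof of Theorem 4 use the assumption that constraints are soft.
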